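\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{outline}{Outline}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sib}{\mathsf{Sib}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

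\title{Connectivity, chordless cycles and non-causal correlations\\
in quantum causal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical deterministic process whose causal structure has only chordless
directed cycles cannot violate a causal inequality. Tselentis and Baumeler, who
proved this, conjectured that the same holds for quantum processes. We refute
the conjecture: we construct a faithful and consistent quantum causal model on
a chordless digraph with $22$ vertices whose correlations have an arbitrarily
small causal part. With one more vertex the process can be taken unitary. To
prove consistency we use a method resembling one from the theory of linear logic
proof-nets, in which the sinks of a single orientation control exponentially
many switchings. We also correct the conjecture. Chordlessness says that the
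vertices of a cycle are pairwise non-adjacent in an undirected sibling graph.
No finite lower bound on their distance in this graph enforces causality,
whereas lying in distinct connected components does.
\end{abstract}

\noindent\textbf{Keywords:} quantum causal model, process matrix, causal
inequality, correctness criterion, polarization.

\section{Introduction}

The process matrix framework \cite{OCB} describes parties who obey quantum
theory inside their laboratories, without assuming a global order among the
laboratories. Some processes produce \emph{non-causal} correlations, which no
order can explain, even if it is random and is chosen adaptively by the
parties who act first. This happens already for classical deterministic
processes with three parties \cite{BW16}. Other processes, such as the quantum
switch \cite{CDPV}, have no definite order and yet produce only causal
correlations. Cyclic quantum causal models \cite{BLO} attach to a process a
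digraph, its \emph{causal structure}, which records who can influence whom
directly. One would like to tell from this digraph whether non-causal
correlations can occur.

Tselentis and Baumeler \cite{TB} started this line of research. They proved
that in a causal structure every directed cycle contains two vertices with a
common parent. They also proved that if all directed cycles are
\emph{chordless}, then a classical deterministic process produces only causal
correlations, and they conjectured the same for quantum processes
\cite[Conjecture~2]{TB}. The quantum switch agrees with the conjecture.
Baumeler and Wolf \cite{BW24} extended the classical theorem to a larger class
of digraphs. Both classical proofs remove the sources one at a time. As
observed in \cite{BW24}, this step has no evident quantum counterpart: once a
source has prepared a state, the remaining process need not factorize along
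the remaining digraph.

The present paper can be read from three angles. The first is the conjecture
itself, which is false (Theorem~\ref{thm:main}). In our counterexample three
parties play a game in which one of them must \emph{avoid} a word known to the
other two. The quantum strategy loses less often than every causal strategy,
by an arbitrarily large factor. The same holds for a unitary process
(Corollary~\ref{cor:unitary}), so the purification postulate of \cite{AFNB}
does not rescue the conjecture. In particular, there are causal structures on
which quantum processes violate a causal inequality and classical
deterministic ones violate none.

The second angle is the method. A cyclic model is a process only if its
probabilities sum to one under every choice of local operations. This recalls
the correctness problem for proof-nets, where the Danos--Regnier criterion
\cite{DR} asks for a property of exponentially many \emph{switching graphs}.
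Di~Donna, Guerrieri and Tortora de Falco \cite{DGT} use a \emph{polarization}
to orient a proof-structure, and show that under a geometric restriction
correctness comes down to the acyclicity of one digraph and a count of its
sinks. Our argument resembles theirs, and we borrow their terminology. We expand the total
probability into terms indexed by switchings, and we orient the graph of
overlaps between our measurements. Only the directed paths of this orientation
give non-zero terms (Theorem~\ref{thm:criterion}). A directed path contains at
most one sink, and in our model this forces its switching graph to be acyclic.

The third angle is connectivity. As in \cite{DGT}, an undirected graph lies
behind a directed condition. A digraph is chordless exactly when the vertices
of each directed cycle are pairwise at distance greater than $1$ in its
\emph{sibling graph} (Proposition~\ref{prop:chordless}). Our counterexample
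persists when $1$ is replaced by any finite number. On the other hand, the
conclusion of the conjecture holds when these vertices lie in distinct
connected components (Theorem~\ref{thm:positive}).

Several ingredients have earlier sources. Vertices that select one of their
children appear in the models of \cite{TB}. Our ring of vectors is inspired by
the odd-cycle contextuality of \cite{KCBS}, and we make these vectors
orthogonal by a Naimark-type dilation. Our game is an exclusion game in the
spirit of \cite{PJO}. The proof of Theorem~\ref{thm:positive} follows the
direct sum decompositions used for bipartite unitary processes in
\cite{BLO,YQSM}.

\begin{outline}
In Section~\ref{sec:prelim} we recall causal models and causal correlations,
and we define the sibling graph. In Section~\ref{sec:polarized} we introduce
polarized measurement models and prove a correctness criterion for them. In
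Section~\ref{sec:ring} we construct the counterexample, apply the criterion
(Proposition~\ref{prop:consistent}) and prove the violation
(Theorem~\ref{thm:main}). In Section~\ref{sec:positive} we prove the corrected
statement. Proofs omitted from these sections are given in full in
Appendix~\ref{sec:appendix}.
\end{outline}

\section{Preliminaries: digraphs and causal models}
\label{sec:prelim}

Digraphs are finite and have no loops. If $l\to k$ is an arc, then $l$ is a
\emph{parent} of $k$ and $k$ is a \emph{child} of $l$. Directed paths and
cycles do not repeat vertices. A \emph{chord} of a directed cycle is an arc
that joins two of its vertices and does not belong to it. A digraph is
\emph{chordless} if no directed cycle has a chord. It is a
\emph{siblings-on-cycles} digraph if every directed cycle contains two
distinct vertices with a common parent. We write $[\,\cdot\,]$ for the truth
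value, $0$ or $1$, of a condition.

\begin{definition}
The \emph{sibling graph} $\Sib(G)$ of a digraph $G$ is the undirected graph on
the same vertices in which $k\neq k'$ are adjacent if they have a common parent
$l$ such that $k$, $k'$ and $l$ lie in one strongly connected component.

For $d\geq1$, we write $G\models\Sep_d$ if any two distinct vertices of a
directed cycle of $G$ are at distance greater than $d$ in $\Sib(G)$. We write
$G\models\Sep_\infty$ if they always lie in distinct connected components of
$\Sib(G)$.
\end{definition}

\begin{proposition}[proof in Appendix~\ref{app:prelim}]
\label{prop:chordless}
A digraph $G$ is chordless if and only if $G\models\Sep_1$.
\end{proposition}

\paragraph{Causal models.}
Each vertex, or \emph{party}, $k$ has finite-dimensional input and output
Hilbert spaces $\In_k$ and $\Out_k$. An operator on some tensor factors is
extended by the identity on the others. The Choi operator of a map
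$\mathcal E$ is $\sum_{i,j}\ket i\bra j\otimes\mathcal E(\ket i\bra j)$. We set
\[
 \Delta_l(Y):=Y-\frac{1_{\Out_l}\otimes\Tr_{\Out_l}Y}{\dim\Out_l},
\]
so that $\Delta_l(Y)=0$ exactly when $Y$ acts trivially on $\Out_l$.

\begin{definition}[\cite{BLO,TB}]
A \emph{causal model} on $G$ is a family of pairwise commuting operators
$\rho_k$, where $\rho_k$ is the Choi operator of a channel from
$\bigotimes_{l\to k}\Out_l$ to $\In_k$. We put $W:=\prod_k\rho_k$. The model is
\begin{itemize}
\item \emph{faithful} if $\Delta_l(\rho_k)\neq0$ for every arc $l\to k$, that
is, if each channel is signalling from each parent;
\item \emph{consistent} if $\Tr[W(\bigotimes_k\mu_k)^T]=1$ whenever each
$\mu_k$ is the Choi operator of a channel from $\In_k$ to $\Out_k$.
\end{itemize}
If both hold, $W$ is a \emph{process with causal structure $G$}.
\end{definition}

In an \emph{experiment}, party $k$ receives a setting $x_k$ and applies an
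instrument with outcomes $a_k$ and Choi operators $\mu_k^{a_k|x_k}$. A
consistent model then \emph{produces} the correlation
\[
 p(a|x)=\Tr\Big[W\Big(\bigotimes_k\mu_k^{a_k|x_k}\Big)^T\Big].
\]

\begin{definition}[\cite{OG,AGCB}]
\label{def:causal}
Every one-party correlation is \emph{causal}. A correlation among several
parties is \emph{causal} if
\[
 p(a|x)=\sum_k\pi_k\,p_k(a_k|x_k)\,
 p_{k,a_k,x_k}(a_{\setminus k}|x_{\setminus k}),
\]
where $\pi$ is a probability distribution on the parties, $p_k$ is a one-party
correlation, and each $p_{k,a_k,x_k}$ is a causal correlation among the other
parties.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~2]{TB}}]
\label{conj}
A quantum process whose causal structure is a chordless siblings-on-cycles
digraph produces only causal correlations.
\end{conjecture}

\section{Polarized measurement models}
\label{sec:polarized}

We work with models in which a single source emits a quantum system and all
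other signals are classical. The classical signals choose which commuting
measurements are performed on that system.

\begin{definition}
\label{def:measurement}
Let $G$ be a digraph with a distinguished source $P$. The children of $P$ are
called \emph{detectors}, and the other vertices different from $P$ are called
\emph{wires}. A \emph{measurement model} on $G$ consists of a
finite-dimensional Hilbert space $\Hil$, finite sets $I_k,O_k$ for $k\neq P$,
and projective measurements $(M_k(\alpha|o))_{\alpha\in I_k}$ on $\Hil$, for
$k\neq P$ and $o\in\prod_{l\neq P}O_l$, such that:
\begin{enumerate}[i.]
\item $M_k(\alpha|o)$ depends on $o_l$ only if $l\to k$;
\item for each fixed $o$, all the projectors $M_k(\alpha|o)$ commute;
\item if $k$ is a wire, then $M_k(\alpha|o)=[\alpha=\omega_k(o)]\cdot1$ for
some function $\omega_k$.
\end{enumerate}
\end{definition}

Put $\In_P:=\C$, $\Out_P:=\Hil$, $\rho_P:=1$ and, for $k\neq P$,
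$\In_k:=\C^{I_k}$, $\Out_k:=\C^{O_k}$ and
\[
 \rho_k:=\sum_{o,\alpha}\pr o\otimes M_k(\alpha|o)^T\otimes\pr\alpha .
\]
By i., this is the Choi operator of a channel from the parents of $k$: it
reads their classical outputs, measures $\Hil$ and delivers the result. By
ii., the $\rho_k$ commute. So a measurement model is a causal model. Suppose
that $P$ prepares the state $\sigma$ and that each $k\neq P$ applies a
completely positive map $\mathcal E_k$. The resulting probability is
\begin{equation}
\label{eq:born}
 \sum_{o,\alpha}\Tr\Big[\sigma\prod_kM_k(\alpha_k|o)\Big]
 \prod_k\bra{o_k}\mathcal E_k(\pr{\alpha_k})\ket{o_k}.
\end{equation}
If $\mathcal E_k$ is a channel, its factor in \eqref{eq:born} is a stochastic
matrix, hence a convex combination of functions. The model is therefore
consistent as soon as
\begin{equation}
\label{eq:norm}
 \sum_\alpha\prod_kM_k\big(\alpha_k\,|\,f(\alpha)\big)=1
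 \qquad\text{for all functions } f_k\colon I_k\to O_k,
\end{equation}
where $f(\alpha):=(f_l(\alpha_l))_l$.

\begin{definition}
\label{def:polarized}
A measurement model is \emph{polarized} if it comes with an acyclic digraph
$A$ on the set of detectors, its \emph{polarization}, and, for each detector
$t$, with a projector $\Pi_t$ and a projective measurement
$(M_t^0(\alpha))_{\alpha\in I_t}$ on $\Hil$, such that:
\begin{enumerate}[i.]
\item every $\Pi_t$ commutes with every $M^0_s(\alpha)$;
\item the \emph{deviation} $\Theta_t(\alpha|o):=M_t(\alpha|o)-M_t^0(\alpha)$
satisfies $\Theta_t(\alpha|o)=\Pi_t\Theta_t(\alpha|o)\Pi_t$;
\item $\Pi_s\Pi_t=0$ whenever $s\neq t$ are not joined by an arc of $A$ in
either direction.
\end{enumerate}
A \emph{switching} is a set $T$ of detectors. The \emph{switching graph} $G^T$
is obtained from $G$ by deleting all arcs that enter a detector outside $T$.
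\end{definition}

Some switching graphs may have directed cycles. The point of the polarization
is that only a few switchings need to be examined.

\begin{theorem}
\label{thm:criterion}
Consider a polarized measurement model. Suppose that $G^T$ has no directed
cycle whenever $T$ is empty or is the vertex set of a directed path of $A$.
Then the model is consistent.
\end{theorem}

\begin{proof}
We prove \eqref{eq:norm}. The wires induce an acyclic subgraph of $G$, because
$G^\emptyset$ is acyclic. Hence each assignment $\beta$ of inputs to the
detectors has exactly one extension $\alpha$ for which all factors of wires
are non-zero. Let $o(\beta):=f(\alpha)$. The value $o_l(\beta)$ depends on
$\beta_t$ only if there is a directed path, possibly of length zero, from $t$
to $l$ whose vertices other than $t$ are wires. Such a path lies in every
switching graph.

The left-hand side of \eqref{eq:norm} is now
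$\sum_\beta\prod_tM_t(\beta_t|o(\beta))$, where $t$ ranges over the detectors.
For each $\beta$ the factors commute, so we may write them in a fixed linear
order in which all arcs of $A$ go forward. We substitute $M_t=M_t^0+\Theta_t$
and expand, keeping this order. We obtain $\sum_TS_T$, where $S_T$ is the sum
over $\beta$ of the product that has $\Theta_t$ for $t\in T$ and $M_t^0$ for
$t\notin T$. Clearly $S_\emptyset=1$. We show that $S_T=0$ for
$T\neq\emptyset$.

Let $s<t$ be consecutive elements of $T$. The factors between $\Theta_s$ and
$\Theta_t$ commute with $\Pi_s$. So the product vanishes unless
$\Pi_s\Pi_t\neq0$, and then $s\to t$ is an arc of $A$. We may thus assume that
$T$ is the vertex set of a directed path of $A$, so that $G^T$ is acyclic.

Choose $t\in T$ such that no directed path of positive length in $G^T$ leads
from $t$ to a vertex of $T$. Then $o_l(\beta)$ is independent of $\beta_t$ for
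every parent $l\neq P$ of every vertex of $T$. So the product depends on
$\beta_t$ only through the first argument of $\Theta_t(\beta_t|o(\beta))$.
Since $\sum_{\beta_t}\Theta_t(\beta_t|o)=1-1=0$, we get $S_T=0$.
\end{proof}

\section{The ring models}
\label{sec:ring}

We build a ring of detectors whose neighbours overlap, and three hubs. Each
hub reads one third of the ring and controls the opposite part. We fix
$d\geq1$ and put $\ell:=2d+1$. Throughout this section $j\in\Z_3$ and
$s,t\in\Z_{3\ell}$.

\paragraph{The digraph.}
The \emph{block} $B_j$ is $\{j\ell-d,\dots,j\ell+d\}$ and its \emph{centre} is
$j\ell$. The three blocks partition $\Z_{3\ell}$. An index $s$ is \emph{inner}
if $s$ and $s+1$ lie in the same block, and \emph{outer} otherwise. We write
$J_j$ for the set of the $2d$ inner indices in $B_j$, and
$J:=J_0\cup J_1\cup J_2$.

\begin{definition}
The digraph $G_d$ has a source $P$, three \emph{hubs} $H_j$, \emph{relays}
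$R_s$ and detectors $D_t$. Its arcs are
\begin{gather*}
 P\to D_t,\qquad R_s\to D_s,\qquad R_s\to D_{s+1}
 \qquad\text{for all } s,t,\\
 D_t\to H_j\quad\text{for } t\in B_j,\qquad
 H_{j+2}\to R_s\quad\text{for } j\ell\leq s<(j+1)\ell .
\end{gather*}
\end{definition}

Thus $G_d$ has $12d+10$ vertices. In $G_1$, for instance, $H_0$ has the
parents $D_8,D_0,D_1$ and the children $R_3,R_4,R_5$, and the other hubs are
obtained by rotation.

\begin{remark}
\label{rmk:segments}
Each relay has one parent and each detector has one child. A directed cycle of
$G_d$ is a concatenation of \emph{segments} $H_h\to R_s\to D_t\to H_k$.
\begin{enumerate}[i.]
\item If $j\ell<t<(j+1)\ell$, then $h=j+2$ and $k\in\{j,j+1\}$.
\item If $t=j\ell$, then $h\in\{j+1,j+2\}$ and $k=j$.
\end{enumerate}
In particular $h\neq k$ in every segment.
\end{remark}

\begin{lemma}
\label{lem:graph}
$G_d$ is a chordless siblings-on-cycles digraph, and $G_d\models\Sep_d$.
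\end{lemma}

\begin{proof}
A directed cycle has at least two segments, so it contains two children
of~$P$.

The edges of $\Sib(G_d)$ join relays with the same parent, or consecutive
detectors. Two relays with the same parent are not on a common cycle. Let
$D_s\neq D_t$ be on a common cycle, and consider an interval of $\Z_{3\ell}$
with ends $s$ and $t$. The two segments end at distinct hubs, so the interval
meets two blocks. They start at distinct hubs, so the interval contains a
centre, by Remark~\ref{rmk:segments}.i. Its length is therefore at least
$d+1$. Hence $G_d\models\Sep_d$, and $G_d$ is chordless by
Proposition~\ref{prop:chordless}.
\end{proof}

\paragraph{The measurements.}
We fix $0<\delta\leq1$ and an integer $N\geq2$, and we put
$\lambda:=3d/\delta$. We first need a ring of vectors in which only neighbours
overlap, and in which the sums over the three blocks are nevertheless almost
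equal.

\begin{lemma}
\label{lem:vectors}
There are vectors $v_t\in\C^{3\ell}$ and $\varphi\in\C^{3\ell}$ such that:
\begin{enumerate}[i.]
\item $\langle v_s,v_t\rangle=0$ if $t\notin\{s-1,s,s+1\}$, and
$\langle v_s,v_{s+1}\rangle=-\lambda$ for $s\in J$;
\item $\|\varphi\|\geq1$, and $u_j:=\sum_{t\in B_j}v_t$ satisfies
$\|\varphi-u_j\|^2=2\delta/3$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the real quadratic form
\[
 g(c):=\lambda\sum_{s\in J}(c_s-c_{s+1})^2+2\sum_{s\notin J}c_sc_{s+1}
 +(1+\delta)\sum_jc_{j\ell}^2 .
\]
Write $z_j:=c_{j\ell}$, $r_j:=c_{j\ell+d}-z_j$, $r_j':=c_{j\ell-d}-z_j$ and
$R:=\sum_j(r_j^2+r_j'^2)$. By Cauchy--Schwarz, the first term of $g$ is at
least $\lambda R/d=3R/\delta$. We bound the second term using
$2|zr|\leq\frac\delta2z^2+\frac2\delta r^2$ and $2|rr'|\leq r^2+r'^2$:
\[
 2\sum_j(z_j+r_j)(z_{j+1}+r'_{j+1})\geq
 2\sum_jz_jz_{j+1}-\delta\sum_jz_j^2-\Big(\frac2\delta+1\Big)R .
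\]
Since $\delta\leq1$, it follows that $g(c)\geq(z_0+z_1+z_2)^2\geq0$. So the
matrix of $g$ is the Gram matrix of some vectors $v_t$, and these satisfy~i.

Evaluating $g$ on the indicator of $B_j$ gives $\|u_j\|^2=1+\delta$. Exactly
one outer index joins two given blocks, so $\langle u_j,u_k\rangle=1$ for
$j\neq k$. For $\varphi:=(u_0+u_1+u_2)/3$ we obtain
$\|\varphi\|^2=\langle\varphi,u_j\rangle=1+\delta/3$, and ii.\ follows.
\end{proof}

Let $X:=\C^{3\ell}\oplus\C^J$, and let $(b_s)_{s\in J}$ be the standard basis
of the second summand. For each $s\in J$ we take a \emph{label register}
$L_s:=\C^{\Z_N}$, and we write $\ket+:=N^{-1/2}\sum_m\ket m$. We put
\[
 \Hil:=X\otimes\bigotimes_{s\in J}L_s .
\]
A \emph{query} is an element $q$ of $Q:=\Z_N^{2d}$. When $q$ is used in block
$B_j$, its coordinates are indexed by $J_j$ in the natural order. We then
write $\ket q$ for the corresponding basis vector of
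$\bigotimes_{s\in J_j}L_s$, and $\ket{q^s}$ for the unit vector obtained from
it by replacing $\ket{q_s}$ with $\ket+$. For $t\in B_j$ we define
\[
 w_t(q):=v_t\otimes\ket q+\sqrt\lambda\sum_{s\in\{t-1,t\}\cap J}
 b_s\otimes\ket{q^s}\ \in\ X\otimes\bigotimes_{s\in J_j}L_s .
\]
The new summands cancel the overlaps inside a block:
\begin{equation}
\label{eq:orth}
 \langle w_s(q),w_{s+1}(q)\rangle=-\lambda+\lambda=0\qquad(s\in J).
\end{equation}

\begin{definition}
\label{def:ring}
The \emph{ring model} on $G_d$ is specified as follows.
\begin{itemize}
\item The output of a hub lies in $\{*\}\cup(\Z_3\times Q)$. The output $o_s$
of $R_s$ is a query if $s$ is inner, and is one of the two children of $R_s$
if $s$ is outer. The output set of a detector equals its input set.

\item Hubs and relays are wires. The input of a wire is the tuple of the
outputs of its parents.

\item The detector $D_t$ is \emph{armed with $q$} if, for both
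$s\in\{t-1,t\}$, we have $o_s=q$ when $s$ is inner and $o_s=D_t$ when $s$ is
outer. At least one of the two indices is inner, so $q$ is unique. In this
case $\Phi_t(o)$ is the projector onto $w_t(q)$, tensored with the identity on
the registers of the other blocks. If $D_t$ is not armed, then $\Phi_t(o):=0$.

\item For $s\in J$ and $m\in\Z_N$ we put
\[
 \Lambda_s(m|o):=(1-\pr{b_s})\otimes\pr m_{L_s}
 +[m=(o_s)_s]\,\pr{b_s}\otimes1 .
\]
For outer $s$, the only label is $m=0$, and $\Lambda_s(0|o):=1$.

\item The input of $D_t$ is a pair consisting of a bit and a label, and
\[
 M_t(1,m|o):=\Phi_t(o)\Lambda_t(m|o),\qquad
 M_t(0,m|o):=(1-\Phi_t(o))\Lambda_t(m|o).
\]
We say that $D_t$ \emph{fires} if the bit is $1$.
\end{itemize}
\end{definition}

So $\Lambda_s$ is a projective measurement that reads the register $L_s$,
except on $b_s$, where it reports the queried label. Let $Y_t\subseteq X$ be
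spanned by $v_t$ and the $b_s$ with $s\in\{t-1,t\}\cap J$, and let $\Pi_t$ be
the projector onto $Y_t\otimes\bigotimes_{s\in J}L_s$. By
Lemma~\ref{lem:vectors}.i,
\begin{equation}
\label{eq:local}
 \Phi_t(o)\leq\Pi_t,\qquad\Pi_s\Pi_t=0\quad\text{if } t\notin\{s-1,s,s+1\}.
\end{equation}

\begin{lemma}
\label{lem:model}
The ring model is a faithful measurement model on $G_d$.
\end{lemma}

\begin{proof}
Conditions i.\ and iii.\ of Definition~\ref{def:measurement} hold by
construction. It remains to fix $o$ and show that all $\Phi_t$ and all
$\Lambda_s(m)$ commute; this also shows that each $M_t$ is a projective
measurement.

The $\Lambda_s(m)$ commute with one another, because the $b_s$ are orthogonal
and the registers are distinct.

Next, $\Phi_s\Phi_t=0$ for $s\neq t$. If $s,t$ are not consecutive, this
follows from \eqref{eq:local}. If $t=s+1$ and $s$ is outer, at most one of the
two detectors is armed. If $t=s+1$, $s$ is inner and both are armed, they are
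armed with the same query $o_s$, and \eqref{eq:orth} applies.

Finally, let $D_t$ be armed with $q$, where $t\in B_j$, and let $s\in J$. If
$s\notin J_j$, then $b_s\perp Y_t$ and $\Phi_t$ acts trivially on $L_s$, so
$\Phi_t$ commutes with $\Lambda_s(m)$. If $s\in J_j$, then every summand of
$w_t(q)$ lies in the range of $\Lambda_s(q_s)$. Indeed, a summand containing
$b_s$ occurs only if $s\in\{t-1,t\}$, and then $o_s=q$. Every other summand is
orthogonal to $b_s$ and has $\ket{q_s}$ in the register $L_s$. So $\Phi_t$
commutes with every $\Lambda_s(m)$.

For faithfulness, wires clearly depend on each parent. Let $D_t$ be armed with
$q$. Then $\Phi_t$ is not a scalar, so $D_t$ depends on $P$. Changing the
output of one of its relays either disarms $D_t$ or arms it with some
$q'\neq q$. Both change $\Phi_t$, since $v_t\neq0$ by
Lemma~\ref{lem:vectors}.i.
\end{proof}

\begin{proposition}
\label{prop:consistent}
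The ring model is consistent.
\end{proposition}

\begin{proof}
We polarize the model. Put $M_t^0(1,m):=0$ and $M_t^0(0,m):=\pr m_{L_t}$,
read as $1$ if $t$ is outer. These operators act only on the label registers,
so they commute with all $\Pi_s$. Both $\Phi_t(o)$ and $\Lambda_t(m|o)$ commute
with $\Pi_t$, and $M_t$ agrees with $M_t^0$ on the kernel of $\Pi_t$. This
gives conditions i.\ and ii.\ of Definition~\ref{def:polarized}.

Let $A$ be the following orientation of the ring $\Z_{3\ell}$. For inner $s$,
the edge $\{s,s+1\}$ points towards the centre of its block. For outer $s$, it
points from $s$ to $s+1$. The centres are sinks, so $A$ is acyclic. Condition
iii.\ follows from \eqref{eq:local}.

A directed path of $A$ contains at most one sink, and only as its last vertex.
So, for some $j$, its vertex set $T$ consists of indices strictly between
$j\ell$ and $(j+1)\ell$, and of at most one of these two centres. The same is
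true of $T=\emptyset$. By Remark~\ref{rmk:segments}, no segment of $G_d^T$
enters $H_{j+2}$. A segment from $H_{j+1}$ to $H_j$ requires $j\ell\in T$, and
a segment from $H_j$ to $H_{j+1}$ requires $(j+1)\ell\in T$. Hence $G_d^T$ is
acyclic, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The position of the sinks matters. The interval $T=\{0,\dots,\ell\}$ is
connected in the ring, and $G_d^T$ has a directed cycle through $H_0$ and
$H_1$. It does not have to be examined, because it contains two sinks of $A$.

\paragraph{The violation.}
We consider the following scenario. Each hub has settings in
$\{*\}\cup(\Z_3\times Q)$ and outcomes in $Q$. Every other party has one
setting and one outcome. Let $x^{j,q}$ be the joint setting in which $H_j$
receives $*$ and the other two hubs receive $(j,q)$. The goal of $H_j$ is to
announce a query different from $q$. We put
\[
 \Loss(p):=\sum_{j\in\Z_3}\sum_{q\in Q}p\big(a_{H_j}=q\ \big|\ x^{j,q}\big).
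\]

\begin{lemma}
\label{lem:bound}
Every causal correlation $p$ satisfies $\Loss(p)\geq1$.
\end{lemma}

\begin{proof}
We use induction on the number of parties other than hubs. By linearity it
suffices to treat one summand of Definition~\ref{def:causal}, with first party
$k$. If $k$ is not a hub, the induction hypothesis applies. If $k=H_j$, the
terms of $\Loss$ with index $j$ already add up to $\sum_qp_k(q|*)=1$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $d\geq1$ and $0<\varepsilon<1$. For $\delta=\varepsilon/4$ and
$N\geq1152\,d^2/\varepsilon^2$, the ring model is a process with causal
structure $G_d$ that produces a correlation $p$ with
$\Loss(p)\leq\varepsilon$. In particular, Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:graph}, \ref{lem:model} and~\ref{lem:bound} and
Proposition~\ref{prop:consistent}, we only have to exhibit $p$. Let
$\gamma:=2\sqrt{\lambda/N}$. The parties act as follows.
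\begin{itemize}
\item The source prepares $\Psi/\|\Psi\|$, where
$\Psi:=(\varphi+\gamma\sum_{s\in J}b_s)\otimes\ket+^{\otimes J}$. Note that
$\|\Psi\|\geq1$.
\item On input $(j,q)$, an inner relay outputs $q$, and an outer relay outputs
its child in block $B_j$ if it has one. In all other cases a relay outputs a
fixed value.
\item Each detector outputs its input.
\item Each hub $H_j$ outputs its setting. Let $m\in Q$ be the tuple of the
labels it receives from the $D_s$ with $s\in J_j$. Its outcome is $m$ if none
of its parents has fired, and $m+(1,\dots,1)$ otherwise.
\end{itemize}
Fix the setting $x^{j,q}$. The outputs of hubs and relays are then determined.
By \eqref{eq:born}, the inputs of the detectors are distributed as the results
of the commuting measurements $M_t(\cdot|o)$ on $\Psi/\|\Psi\|$. By
Remark~\ref{rmk:segments}, every relay with a child in block $B_j$ receives
$(j,q)$. So every $D_t$ with $t\in B_j$ is armed with $q$. Put
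\[
 \Lambda:=\prod_{s\in J_j}\Lambda_s(q_s|o),\qquad
 \Omega:=\prod_{t\in B_j}(1-\Phi_t(o)).
\]
We saw in the proof of Lemma~\ref{lem:model} that $w_t(q)$ lies in the range
of $\Lambda$ for $t\in B_j$. Thus, if a parent of $H_j$ fires, then $m=q$ and
the outcome differs from $q$. Consequently
\[
 p(a_{H_j}=q\,|\,x^{j,q})=\frac{\|\Omega\Lambda\Psi\|^2}{\|\Psi\|^2}
 \leq\|\Omega\Lambda\Psi\|^2 .
\]
We omit the registers of the other blocks, on which $\Lambda$ and $\Omega$ act
trivially. On $b_s$ with $s\in J_j$, the operator $\Lambda$ projects only the
$2d-1$ registers other than $L_s$. On the vectors orthogonal to these $b_s$ it
projects all $2d$ registers. Since $\gamma\sqrt N=2\sqrt\lambda$, we get
\[
 N^d\Lambda\Psi=\Big(\varphi+\gamma\sum_{s\in J\setminus J_j}b_s\Big)\otimes
 \ket q+2\sqrt\lambda\sum_{s\in J_j}b_s\otimes\ket{q^s}.
\]
Each $s\in J_j$ contributes to $w_s(q)$ and to $w_{s+1}(q)$, so
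\[
 \sum_{t\in B_j}w_t(q)=u_j\otimes\ket q
 +2\sqrt\lambda\sum_{s\in J_j}b_s\otimes\ket{q^s}.
\]
The projector $\Omega$ annihilates the latter vector. Subtracting it, and
using Lemma~\ref{lem:vectors}.ii, we obtain
\[
 N^{2d}\|\Omega\Lambda\Psi\|^2\leq\|\varphi-u_j\|^2+4d\gamma^2
 =\frac{2\delta}3+\frac{48d^2}{\delta N}.
\]
There are $3N^{2d}$ pairs $(j,q)$. Hence
$\Loss(p)\leq2\delta+144d^2/(\delta N)\leq\varepsilon$.
\end{proof}

\begin{remark}
If $p=\kappa p'+(1-\kappa)p''$, where $p'$ is causal and $p''$ is any
correlation, then $\kappa\leq\Loss(p)\leq\varepsilon$. So the causal part of
$p$ is arbitrarily small, already on the $22$ vertices of $G_1$. The violation
is large in this relative sense only: for uniformly random $(j,q)$, the losing
probabilities being compared are $1/(3N^{2d})$ and at most
$\varepsilon/(3N^{2d})$.
\end{remark}

\begin{remark}
The effect is one of interference. For large $N$ the vectors $b_s$ carry
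little of the weight of $\Psi$. The same amplitude on them is nevertheless
available for every query, and it is enough to nearly cancel the amplitude of
the queried outcome. By the classical theorem of \cite{TB}, no classical
deterministic process on $G_d$ violates Lemma~\ref{lem:bound}. The criterion
of \cite{BW24} covers all chordless siblings-on-cycles digraphs, so it does
not extend to quantum processes either.
\end{remark}

A process is \emph{unitary} if $W$ is the Choi operator of a unitary from
$\bigotimes_k\Out_k$ to $\bigotimes_k\In_k$. Performing the measurements
coherently, and adding a sink that collects what is left, gives the following.

\begin{corollary}[proof in Appendix~\ref{app:ring}]
\label{cor:unitary}
The correlation of Theorem~\ref{thm:main} is also produced by a unitary
process with one more party, whose causal structure is a chordless
siblings-on-cycles digraph satisfying $\Sep_d$.
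\end{corollary}

\section{Connected components and causal correlations}
\label{sec:positive}

In $G_d$ the detectors on a directed cycle are far apart, but they are all
connected in the sibling graph. Some such connection is present in every
non-causal model.

\begin{theorem}
\label{thm:positive}
If $G\models\Sep_\infty$, then every consistent causal model on $G$ produces
only causal correlations.
\end{theorem}

We use three elementary properties of causal correlations (see
\cite{OG,AGCB}). They form a convex set. A correlation is causal if, for some
linear order of the parties, the marginal on each initial segment is
independent of the later settings. If $p(a_E|x_E)$ and all
$p_{a_E,x_E}(a_K|x_K)$ are causal, for disjoint sets $E,K$ of parties, then so
is their product. Each follows from Definition~\ref{def:causal} by induction
on the number of parties.

\begin{lemma}[proof in Appendix~\ref{app:positive}]
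\label{lem:sectors}
Let $(\rho_k)_k$ be a consistent causal model on $G\models\Sep_\infty$. Let
$K$ be a strongly connected component that no arc leaves, and let $E$ be the
set of the other vertices. There is a family of projectors $z$ on
$\Out_E:=\bigotimes_{l\in E}\Out_l$, with sum $1$, such that for each $z$:
\begin{enumerate}[i.]
\item $z$ commutes with every $\rho_k$;
\item the arcs $l\to k$ inside $K$ with $z\Delta_l(\rho_k)\neq0$ form an
acyclic digraph.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We use induction on the number of vertices. Take $K$, $E$ and the projectors
$z$ as in Lemma~\ref{lem:sectors}, and put $W_E:=\prod_{k\in E}\rho_k$. The
$\rho_k$ with $k\in E$ form a causal model on the subgraph induced by $E$,
which satisfies $\Sep_\infty$. This model is consistent: let the parties of
$K$ discard their inputs and prepare fixed states, and use
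$\Tr_{\In_k}\rho_k=1$. So it produces a causal correlation $p_E$. (If
$E=\emptyset$, then $p_E=1$.)

Fix $a_E,x_E$, and define
\[
 p_z(a_K|x_K):=\Tr\Big[zW\Big(\bigotimes_k\mu_k^{a_k|x_k}\Big)^T\Big].
\]
These numbers are non-negative, since $zW\geq0$, and their sum over $z$ is
$p(a|x)$. Order $K$ linearly so that the arcs in Lemma~\ref{lem:sectors}.ii go
forward, and let $k$ be the last vertex. Then
$zW=W_E\prod_{k'\in K}(z\rho_{k'})$ acts trivially on $\Out_k$. Summing over
$a_k$ and tracing out $\Out_k$ therefore replaces the instrument of $k$ by
$1_{\In_k}$. Tracing out $\In_k$ then removes the factor $\rho_k$.

By iteration, the marginal of $p_z$ on each initial segment is independent of
the later settings, and the total mass of $p_z$ is
$m_z=\Tr[zW_E(\bigotimes_{k\in E}\mu_k^{a_k|x_k})^T]$. So $p_z$ is $m_z$ times
a causal correlation on $K$. Since $\sum_zm_z=p_E(a_E|x_E)$, the correlation
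$p$ is the product of $p_E$ and a causal correlation on $K$ depending on
$a_E,x_E$. Hence $p$ is causal.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:positive} together decide the whole scale
of conditions that begins with chordlessness.

\begin{corollary}
Let $d\in\{1,2,\dots\}\cup\{\infty\}$. All quantum processes whose causal
structure satisfies $\Sep_d$ produce only causal correlations if and only if
$d=\infty$.
\end{corollary}

\paragraph{Conclusions.}
For classical deterministic processes, causality follows as soon as the
vertices of each directed cycle are non-adjacent in the sibling graph. For
quantum processes it follows when they are disconnected, and no finite
distance is enough.

We have not tried to minimize the number of parties or the dimension of the
counterexample. We do not know whether a chordless causal structure allows a
constant advantage in the winning probability of some game. Nor do we have a
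characterization of the individual digraphs on which all quantum processes
produce causal correlations: $\Sep_\infty$ is proved here only to be
sufficient.

\appendix

\section{Technical appendix}
\label{sec:appendix}

\subsection{Complements of Section~\ref{sec:prelim}}
\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:chordless}]
If $l\to k$ is a chord of a directed cycle, then $k$ and the successor of $l$
on the cycle are adjacent in $\Sib(G)$.

Conversely, let $k\neq k'$ lie on a directed cycle $C$ and have a common
parent $l$ in the same strongly connected component. If $l$ lies on $C$, then
one of $l\to k$ and $l\to k'$ is a chord. Otherwise, take a shortest directed
path from $C$ to $l$, and let $y$ be its first vertex. Traverse $C$ from the
successor of $y$ to $y$. We may assume that $k$ is met before $k'$. Then
\[
 l\to k\to\dots\to k'\to\dots\to y\to\dots\to l,
\]
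where possibly $k'=y$, is a directed cycle with chord $l\to k'$.
\end{proof}

\subsection{Complements of Section~\ref{sec:ring}}
\label{app:ring}

We use the following result from \cite{BLO}. Let
$U\colon\bigotimes_l\Out_l\to\bigotimes_k\In_k$ be unitary. Draw an arc
$l\to k$ if $U^\dagger ZU$ acts non-trivially on $\Out_l$ for some operator
$Z$ on $\In_k$. Then the Choi operator of $U$ is the product of the pairwise
commuting Choi operators of its marginal channels from
$\bigotimes_{l\to k}\Out_l$ to $\In_k$. These form a faithful causal model on
the digraph just drawn.

\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
Below, $k$ ranges over the vertices of $G_d$ other than $P$. Identify each
$I_k$ with a cyclic group, and let $S_k$ be the shift on $\C^{I_k}$. Enlarge
the output of $P$ to $\Hil\otimes\bigotimes_k\C^{I_k}$. Add a party $F$ with
input $\Hil\otimes\bigotimes_k\C^{O_k}$ and trivial output. The unitaries
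\[
 U_k:=\sum_{o,\alpha}\pr o\otimes M_k(\alpha|o)\otimes S_k^\alpha
\]
commute. Let $U$ apply their product, hand the register $\C^{I_k}$ to party
$k$, and hand everything else to $F$.

For an operator $Z$ on $\C^{I_k}$ we have $U^\dagger ZU=U_k^\dagger ZU_k$,
which acts only on the outputs of $P$ and of the parents of $k$ in $G_d$. If
$P$ prepares $\ket0$ in the new registers and $F$ discards its input, we
recover the ring model. So $U$ yields the same correlation, and its digraph
consists of $G_d$, the vertex $F$, and some further arcs leaving $P$ or
entering $F$. As $P$ is a source and $F$ is a sink, this digraph has the same
directed cycles as $G_d$, and its sibling graph has the same edges. So
Lemma~\ref{lem:graph} holds for it.

It remains to check consistency. Let $P$ prepare $\sigma$, let $k$ apply a
channel $\mathcal E_k$, and let $Z_k(o_k):=\mathcal E_k^*(\pr{o_k})$. These
operators are positive and $\sum_{o_k}Z_k(o_k)=1$. The only channel of $F$ is
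the trace, which dephases the registers $\C^{O_k}$. The total probability is
therefore
\[
 \sum_{o,\alpha}\Tr\Big[\sigma\Big(\prod_kM_k(\alpha_k|o)\otimes
 \bigotimes_kS_k^{-\alpha_k}Z_k(o_k)S_k^{\alpha_k}\Big)\Big].
\]
If $\sigma=\sigma_\Hil\otimes\bigotimes_k\sigma_k$, this is \eqref{eq:born}
with the stochastic matrices
$\Tr[\sigma_kS_k^{-\alpha_k}Z_k(o_k)S_k^{\alpha_k}]$, and it equals $1$ by
Proposition~\ref{prop:consistent}. Every state is an affine combination of
product states, so the total probability is always $1$.
\end{proof}

\subsection{Complements of Section~\ref{sec:positive}}
\label{app:positive}

The next lemma is an instance of the usual linear constraints on process
matrices \cite{OG}.

\begin{lemma}
\label{lem:cycle}
In a consistent causal model, every chordless directed cycle $C$ satisfies
\[
 \prod_{(l\to k)\in C}\Delta_l(\rho_k)=0 .
\]
\end{lemma}

\begin{proof}
For $k\in C$, let $\mu_k:=1/\dim\Out_k+r_kY_k$, where $Y_k$ is Hermitian with
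$\Tr_{\Out_k}Y_k=0$. For small real $r_k$ this is the Choi operator of a
channel. For $k\notin C$, let $\mu_k:=1_{\In_k}\otimes\tau_k$, where $\tau_k$
is a state. Tracing out $\In_k$ for $k\notin C$ removes $\rho_k$ from $W$. The
coefficient of $\prod_{k\in C}r_k$ in the consistency condition gives
\[
 \Tr\Big[\prod_{k\in C}\rho_k\,
 \Big(\bigotimes_{k\in C}Y_k\otimes\bigotimes_{k\notin C}\tau_k\Big)^T\Big]=0 .
\]
The operators $Y_k^T$ span the range of $\Delta_k$ on
$\Lin(\In_k\otimes\Out_k)$, and the $\tau_k^T$ span $\Lin(\Out_k)$. The maps
$\Delta_k$ are commuting orthogonal projections for the Hilbert--Schmidt inner
product. Hence $(\prod_{l\in C}\Delta_l)(\prod_{k\in C}\rho_k)=0$. As $C$ is
chordless, for $l\in C$ the only factor that can act non-trivially on $\Out_l$
is that of the successor of $l$. So each $\Delta_l$ applies to this factor
alone.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sectors}]
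Let $c$ range over the connected components of $\Sib(G)$ contained in $K$. Let
$\Hil_c$ be the tensor product of the $\In_k$ with $k\in c$ and of the
$\Out_l$ with $l\in K$ a parent of a vertex of $c$. By definition of
$\Sib(G)$, distinct components use disjoint sets of tensor factors. For
$k\in c$, the operator $\rho_k$ acts on $\Out_E\otimes\Hil_c$. Let
$\Alg_c\subseteq\Lin(\Out_E)$ be the unital $*$-algebra generated by the
coefficients $\bra\xi\rho_k\ket{\xi'}$, for $k\in c$ and $\xi,\xi'\in\Hil_c$.
Then $\rho_k\in\Alg_c\otimes\Lin(\Hil_c)$.

If two commuting operators share only the tensor factor $\Out_E$, then their
coefficients commute. So the algebras $\Alg_c$ commute with one another. They
also commute with $\rho_k$ for $k\in E$, because no arc leaves $K$.

Let $z$ range over the non-zero products $\prod_cz_c$, where $z_c$ is a
minimal central projection of $\Alg_c$. These projectors have sum $1$ and
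satisfy~i.

Fix $z$. Each $z\Alg_c$ is a non-zero homomorphic image of the full matrix
algebra $z_c\Alg_c$, and is therefore a full matrix algebra. The
multiplication map $\bigotimes_cz\Alg_c\to\Lin(\Out_E)$ is a non-zero
homomorphism from a simple algebra, so it is injective. Consequently, a
product of non-zero elements of the algebras $z\Alg_c\otimes\Lin(\Hil_c)$,
taken for pairwise distinct $c$, is non-zero.

Let $C$ be a directed cycle in $K$. It is chordless by
Proposition~\ref{prop:chordless}, so Lemma~\ref{lem:cycle} gives
$\prod_{(l\to k)\in C}z\Delta_l(\rho_k)=0$. The factor of the arc $l\to k$
lies in $z\Alg_c\otimes\Lin(\Hil_c)$, where $c$ is the component of $k$. Since
$G\models\Sep_\infty$, these components are pairwise distinct. So one of the
factors is zero, which proves~ii.
\end{proof}

\end{document}
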